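\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1. #2.} }

\begin{document}

\title[Limits of injective $SBV$ deformations]{Classification of limits of injective $SBV$ deformations in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the limits of injective deformations of a brittle body in $\R^n$, $n\ge3$. For every $1\le p<\infty$, a map in $SBV^p$ is an area-strict limit of injective, orientation-preserving, piecewise affine maps, with convergence of the gradients in $L^p$ and of the crack area, if and only if it has nonnegative Jacobian and satisfies the Ciarlet--Ne\v cas condition. In particular, up to cracks of arbitrarily small area, the sign of the Jacobian is the only obstruction in the Ball--Evans approximation problem, in every such dimension and for every exponent. For $p\ge n$ the weak and strong closures coincide, while for $1<p<n$ the weak closure is the whole space. The classification is false in the plane.
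\end{abstract}

\maketitle

\section{Introduction}

A variational model of elasticity has to specify which deformations respect the impenetrability of matter. One can start from honest embeddings and take their closure, or one can impose an analytic constraint that passes to the limit. The approximation problem of Ball and Evans (see \cite{B,H}) and the classification of limits of homeomorphisms both ask how these two approaches are related.

Much is known in the plane. Sobolev homeomorphisms are strong limits of diffeomorphisms by Iwaniec, Kovalev and Onninen \cite{IKO} and by Hencl and Pratelli \cite{HP}. Their closure was described by Iwaniec and Onninen \cite{IO} and by De Philippis and Pratelli \cite{DP}, who introduced the \emph{no-crossing} condition. Following Ball's call for a class that admits fracture as well as cavitation, Campbell, Kauranen and Radici \cite{CKR} characterized the area-strict limits of planar $BV$ homeomorphisms by a $BV$ version of that condition. The condition is not an analytic one, since it asks for injective approximations of the map on almost every grid.

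In higher dimensions the known results concern maps without cracks. Two recent preprints \cite{O1,O2} solve the Ball--Evans problem for $W^{1,p}$ homeomorphisms in $\R^3$. For $n\ge4$ and $p<[n/2]$ there are counterexamples, based on a change of sign of the Jacobian \cite{HV,CHT}.

The theory of brittle fracture has followed the second approach. Its deformations belong to $SBV^p(\Omega)$, the class of $f\in SBV(\Omega;\R^n)$ with $\nabla f\in L^p$ and $\Hn(J_f)<\infty$. Its model energy is
\begin{equation}\label{Griffith}
\int_\Omega W(\nabla f)\,dx+\Hn(J_f).
\end{equation}
Impenetrability is expressed by the condition of Ciarlet and Ne\v cas \cite{CN}, which Giacomini and Ponsiglione \cite{GP} brought to this setting; see also \cite{DL,ADF}. We use the form due to Giaquinta, Modica and Sou\v cek \cite{GMS}. We say that $f$ satisfies the \emph{$CN$ condition} if $\det\nabla f\ge0$ almost everywhere and
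\begin{equation}\label{CN}
\int_\Omega\varphi(f)\det\nabla f\,dx\le\int_{\R^n}\varphi\,dy\qquad\text{for all }\varphi\in C_c(\R^n),\ \varphi\ge0 .
\end{equation}
The inequality says that $f$ is injective on $\{\det\nabla f>0\}$ up to a null set. It carries no topological information. The density theorems for $SBV$ \cite{CT,DFP,CFI} preserve neither injectivity nor the sign of the Jacobian. As far as we know, it has been open whether a map satisfying \eqref{CN} is close to any actual embedding of a cracked body.

In this paper we prove that the two approaches give the same class as soon as $n\ge3$. Throughout, $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary. A \emph{cracked embedding} of $\Omega$ is a pair $(h,\Sigma)$ such that
\begin{itemize}
\item $\Sigma$ is the intersection of $\Omega$ with a finite union of closed $(n-1)$-simplices,
\item $h$ is finitely piecewise affine, with positive Jacobian on each piece,
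\item $h$ is continuous and injective on $\Omega\setminus\Sigma$.
\end{itemize}
Thus $h$ is a homeomorphism of $\Omega\setminus\Sigma$ onto an open set. A sequence of cracked embeddings $(f_k,\Sigma_k)$ converges \emph{weakly} to $f\in SBV^p(\Omega)$ if $f_k\to f$ in $L^1$ and $\|\nabla f_k\|_{L^p}+\Hn(\Sigma_k)$ is bounded. It converges \emph{strongly} if $\nabla f_k\to\nabla f$ in $L^p$ and
\begin{equation}\label{Cracks}
f_k\to f\text{ in }L^1,\quad |D^sf_k|(\Omega)\to|D^sf|(\Omega),\quad \Hn(\Sigma_k)\to\Hn(J_f).
\end{equation}
Strong convergence implies area-strict convergence. Our main result is the following.

\begin{thm}\label{main}
Let $n\ge3$, $1\le p<\infty$ and $f\in SBV^p(\Omega)$. The following are equivalent:
\begin{enumerate}
\item $f$ satisfies the $CN$ condition,
\item $f$ is a strong limit of cracked embeddings.
\end{enumerate}
If $p\ge n$, they are also equivalent to
\begin{enumerate}
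\setcounter{enumi}{2}
\item $f$ is a weak limit of cracked embeddings.
\end{enumerate}
\end{thm}

Consequently, if $W$ is continuous and $|W(F)|\le C(1+|F|^p)$, then cracked embeddings are dense in the $CN$ class with respect to the energy \eqref{Griffith}, and there is no Lavrentiev gap between the two classes. For maps without jumps we obtain a statement of Ball--Evans type with no restriction on the exponent.

\begin{corollary}\label{BE}
Let $n\ge3$, $1\le p<\infty$, and let $f\in W^{1,p}(\Omega;\R^n)$ be injective, for instance a homeomorphism, with $\det\nabla f\ge0$ almost everywhere. For every $\eps>0$ there is a cracked embedding $(h,\Sigma)$ with
$$\|h-f\|_{L^1}+\|\nabla h-\nabla f\|_{L^p}+\Hn(\Sigma)<\eps .$$
\end{corollary}

Both restrictions in Theorem~\ref{main} are needed. In the plane (1) does not imply (2), by Proposition~\ref{Plane}. So, once cracks are allowed, the need for a no-crossing condition is special to dimension two. Below the exponent $n$, weak limits retain nothing of injectivity.

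\begin{thm}\label{weak}
Let $n\ge3$ and $1<p<n$. Every $f\in SBV^p(\Omega)$ is a weak limit of cracked embeddings that satisfy \eqref{Cracks}.
\end{thm}

The mechanism behind Theorem~\ref{weak} is cavitation, whose effect on weak limits is known from \cite{BM,MS,KRW}.

Let us state what is not proved here. We do not prescribe boundary values, although the traces converge in $L^1(\partial\Omega)$ by strict convergence. We do not obtain convergence of energies that blow up as $\det F\to0$. Corollary~\ref{BE} does not settle the Ball--Evans problem without cracks for $n\ge4$.

\subsection{Overview of the proof}
The main implication is from (1) to (2). We start from the piecewise affine approximations of Conti, Focardi and Iurlano \cite{CFI}, which need not be injective, and repair them in three stages.

First we arrange that the part of the image that is covered twice, or with the wrong orientation, has small measure (Proposition~\ref{Small}). For $p<n$ this requires opening small cavities where the gradient is large.

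Next we compose with a piecewise affine map of the target that sends this part into finitely many hyperplanes (Lemma~\ref{Collapse}). The Lipschitz constant of this map is close to $1$, and this preserves the strong convergence of the gradients. Collapsing results of this kind underlie the solution of Laczkovich's Lipschitz mapping problem in the plane (see \cite{ACP}), and its recent solution in all dimensions by G\'asp\'ar \cite{G}, which also uses proximal maps. We claim no priority for the lemma. We prove the version we need by the contact set method of Alexandrov, Bakelman and Pucci.

We then have a piecewise affine map that satisfies the $CN$ condition exactly, but whose degenerate simplices may cross each other and the rest of the body. In Theorem~\ref{Stitch} we pull all the simplices slightly apart and reconnect them by many short, thin tubes. Wherever a tube meets other material we drill a hole. The holes surround curves, so their area is negligible when $n\ge3$. This is the only stage that uses $n\ge 3$.

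\section{Preliminaries}

We write $|F|$ for the Frobenius norm of a matrix, $|A|$ for the Lebesgue measure of a set, and $Q_M=[-M,M]^n$. The nearest point projection onto $Q_M$ is denoted by $\pi_M$. For $u,v\in SBV^p(\Omega)$ we put
$$d(u,v)=\|u-v\|_{L^1}+|D^s(u-v)|(\Omega)+\Hn(J_v\setminus J_u).$$
This quantity is not symmetric, but it satisfies the triangle inequality.

\subsection{Piecewise affine maps}
A \emph{polyhedron} is a finite union of closed $n$-simplices. A map $u$ on a polyhedron is \emph{piecewise affine} if, for some finite triangulation, it agrees with an affine map $u_\sigma$ in the interior of each $n$-simplex $\sigma$. No continuity is required. We call $\sigma$ \emph{degenerate} if $\det\nabla u_\sigma=0$. A piecewise affine map on $\Omega$ is the restriction of such a map from a polyhedral neighbourhood of $\overline\Omega$.

The following is contained in \cite[Theorem 1.1, Corollaries 2.2 and 2.3]{CFI}.

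\begin{thm}\label{CFI}
Let $1\le p<\infty$ and $f\in SBV^p(\Omega)$. There are piecewise affine maps $u_k$ and bi-Lipschitz homeomorphisms $\Psi_k$ of $\R^n$ with $\Psi_k(\Omega)=\Omega$ such that
\begin{enumerate}
\item $u_k\to f$ in $L^1$ and $\nabla u_k\to\nabla f$ in $L^p$,
\item $|D^su_k|(\Omega)\to|D^sf|(\Omega)$ and $\Hn(J_{u_k})\to\Hn(J_f)$,
\item $\Psi_k-\id\to0$ in $W^{1,\infty}(\R^n)$ and $\|u_k\circ\Psi_k-f\|_{BV(\Omega)}\to0$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{Truncate}
The maps of Theorem~\ref{CFI} satisfy
$$\lim_{M\to\infty}\limsup_{k\to\infty}\Big(d(u_k,\pi_M\circ u_k)+\|\nabla u_k-\nabla(\pi_M\circ u_k)\|_{L^p}\Big)=0 .$$
\end{lemma}
\begin{proof}
Truncation creates no new jumps. Put $q_M=\id-\pi_M$. The map $q_M\circ u_k$ and its gradient are dominated by $|u_k|$ and $|\nabla u_k|$. They vanish almost everywhere outside $\{u_k\notin Q_M\}$, a set of measure at most $C/M$. Hence the $L^1$ and $L^p$ terms are controlled by equi-integrability.

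For each component the coarea formula gives
$$|D(q_M\circ u_k)^i|(\Omega)=|Du_k^i|(\Omega)-|D(\pi_M\circ u_k)^i|(\Omega).$$
By Theorem~\ref{CFI}(3) we have $|Du_k^i|(\Omega)\to|Df^i|(\Omega)$. By lower semicontinuity, the upper limit of the right-hand side is at most $|D(q_M\circ f)^i|(\Omega)$, which tends to $0$ as $M\to\infty$.
\end{proof}

\subsection{Properties of $SBV$ maps}
We use two theorems of Ambrosio, see \cite[Theorems 4.7 and 5.29]{AFP}.

\begin{thm}\label{Ambrosio}
Let $f_k,f\in SBV(\Omega;\R^n)$, with $f_k\to f$ in $L^1$ and $\sup_k\Hn(J_{f_k})<\infty$.
\begin{enumerate}
\item If $f_k$ is bounded in $BV$ and $\nabla f_k$ is equi-integrable, then $\Hn(J_f\cap U)\le\liminf_k\Hn(J_{f_k}\cap U)$ for every open $U\subset\Omega$.
\item Let $W(y,F)$ be continuous and quasiconvex in $F$, and suppose that $c|F|^q\le W(y,F)\le C(1+|F|^q)$ with $q>1$ and $c>0$. Then $\int_\Omega W(f,\nabla f)\le\liminf_k\int_\Omega W(f_k,\nabla f_k)$.
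\end{enumerate}
\end{thm}

We also use two standard facts, for which see \cite[Section 6.6]{EG}. A $BV$ map and its approximate gradient agree with a $C^1$ map and its gradient outside a set of arbitrarily small measure. By the maximal function estimate, a map $h\in BV(\Omega;\R^n)$ is $t$-Lipschitz outside a set of measure at most $C_\Omega\|h\|_{BV}/t$.

\section{The $CN$ property for $SBV$ maps}

Given $f$, let $\Omega_+$ be the set of points of approximate differentiability at which $\det\nabla f>0$.

\begin{lemma}\label{Injective}
Let $f\in SBV^p(\Omega)$ and $\det\nabla f\ge0$ almost everywhere. Then \eqref{CN} holds if and only if $f$ is injective on a subset of $\Omega_+$ of full measure.
\end{lemma}
\begin{proof}
By the area formula for approximately differentiable maps \cite{GMS}, the left-hand side of \eqref{CN} equals $\int\varphi N\,dy$, where $N(y)$ is the number of preimages of $y$ in $\Omega_+$. So \eqref{CN} means that $N\le1$ almost everywhere. By the same formula, a subset of $\Omega_+$ is null exactly when its image is null.
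\end{proof}

In particular, cracked embeddings satisfy the $CN$ condition. For $p>n$, the stability of this condition under weak convergence goes back to \cite{GP}.

\begin{prop}\label{Necessary}
Every strong limit of cracked embeddings satisfies the $CN$ condition. If $p\ge n$, so does every weak limit.
\end{prop}
\begin{proof}
For a strong limit, pass to a subsequence along which $f_k$ and $\nabla f_k$ converge almost everywhere, and apply Fatou's lemma.

For a weak limit with $p\ge n$, apply Theorem~\ref{Ambrosio}(2) with $q=n$ to the polyconvex integrands
$$(\det F)^-+\eps|F|^n\qquad\text{and}\qquad\varphi(y)(\det F)^++\eps|F|^n .$$
The gradients are bounded in $L^n$, so we may let $\eps\to0$. The first integrand gives $\det\nabla f\ge0$ and the second gives \eqref{CN}.
\end{proof}

\begin{prop}\label{Plane}
Let $\Omega=(-1,1)^2$. There is a map $f$ that belongs to every $SBV^p(\Omega)$, has positive Jacobian almost everywhere and satisfies the $CN$ condition, but is not a strong limit of cracked embeddings for any $p$.
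\end{prop}
\begin{proof}
Let $R$ be the rotation by $\pi/2$. Put $f(x,y)=(x,|x|y/2)$ for $y>0$ and $f(x,y)=R(x,|x|y/2)$ for $y<0$. Then $\det\nabla f=|x|/2$ and $J_f\subset\{y=0\}$. The two halves of $\Omega$ are mapped into double sectors that meet only at the origin, so $f$ is injective off the coordinate axes.

Suppose that $(f_k,\Sigma_k)$ converges strongly to $f$. Theorem~\ref{Ambrosio}(1) with $U=\{|y|<\frac12\}$, together with \eqref{Cracks}, gives $\mathcal H^1(\Sigma_k\setminus U)\to0$. By Fubini's theorem, for large $k$ there are two segments $[-\frac12,\frac12]\times\{y\}$, one with $y>\frac12$ and one with $y<-\frac12$, that miss $\Sigma_k$ and on which $f_k-f$ is small in $W^{1,1}$. Hence we may assume $|f_k-f|<\frac18$ on both. Under $f_k$ the first segment crosses the square $[-\frac38,\frac38]^2$ from left to right, and the second crosses it from bottom to top. The two curves meet, which contradicts injectivity.
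\end{proof}

\section{Construction of a sequence converging strongly to $f$ if $f$ satisfies the $CN$ condition}

\subsection{Approximations with small defect}
We measure the failure of the $CN$ condition as follows.

\begin{definition}
The \emph{defect} $\dfc(u)$ of a piecewise affine map $u$ on $\Omega$ is the infimum of $\int_{\Omega\setminus G}|\det\nabla u|$ over all measurable $G\subset\Omega$ on which $u$ is injective and $\det\nabla u>0$.
\end{definition}

The next lemma removes the Jacobian by cavitation.

\begin{lemma}\label{Cavity}
Let $1\le p<n$ and let $u:\Omega\to Q_M$ be piecewise affine. Let $S$ be the intersection of $\Omega$ with a union of simplices of its triangulation. For every $\delta>0$ there is a piecewise affine $\tilde u:\Omega\to Q_M$, equal to $u$ outside $S$, such that
$$d(u,\tilde u)<\delta,\qquad\int_S|\det\nabla\tilde u|<\delta,\qquad\int_S|\nabla\tilde u|^p\le C(n,p)\int_S|\nabla u|^p .$$
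\end{lemma}
\begin{proof}
Triangulate the closure of $Q_1\setminus Q_{1/2}$ so that each simplex lies in the cone over one facet of $Q_1$. Send each vertex $x$ to $x/|x|_\infty$ and extend affinely. This gives a continuous map $\omega_0$ with values in $\partial Q_1$, such that $\omega_0(x)=x$ on $\partial Q_1$ and $\omega_0(x)=2x$ on $\partial Q_{1/2}$.

For $m\ge1$ put $\omega(x)=\omega_0(2^jx)$ on $Q_{2^{-j}}\setminus Q_{2^{-j-1}}$ for $0\le j<m$, and put $\omega=0$ on $Q_{2^{-m}}$. Then $\omega$ is piecewise affine, it jumps only on $\partial Q_{2^{-m}}$, and $\det\nabla\omega=0$. Moreover
$$\int_{Q_1}|\nabla\omega|^p\le C\sum_{j\ge0}2^{j(p-n)}\le C(n,p).$$

Choose finitely many disjoint closed cubes of diameter at most $r$, each contained in $S$ and in the interior of one simplex, such that the integral of $|\det\nabla u|$ over the rest of $S$ is less than $\delta$. On each cube replace $u$ by its composition with the translated and rescaled copy of $\omega$. The two integral estimates follow. We have $|\tilde u-u|\le r\|\nabla u\|_{L^\infty}$, and the area of the new jumps tends to $0$ as $m\to\infty$. It remains to choose $r$ small and then $m$ large.
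\end{proof}

\begin{prop}\label{Small}
Let $f\in SBV^p(\Omega)$ satisfy the $CN$ condition, and let $u_k$ be given by Theorem~\ref{CFI}. For every $\eta>0$ there is $M\ge1$ with the following property. For every $\delta>0$ and all sufficiently large $k$ there is a piecewise affine $u:\Omega\to Q_M$ such that
$$d(u_k,u)+\|\nabla u_k-\nabla u\|_{L^p}<\eta\qquad\text{and}\qquad\dfc(u)<\delta .$$
\end{prop}
\begin{proof}
\step{1}{Large sets on which $u_k$ is injective}
We claim that there are sets $G_k\subset\Omega$ with $|\Omega_+\setminus G_k|\to0$, on which $u_k$ is injective and $\det\nabla u_k>0$.

Fix $\eps>0$. By Lemma~\ref{Injective} there is a compact set $K\subset\Omega_+$ with $|\Omega_+\setminus K|<\eps$, on which $f$ is injective and agrees with a $C^1$ map whose gradient is invertible on $K$. By compactness there is $c>0$ such that $|f(x)-f(x')|\ge c|x-x'|$ on $K$.

Since $u_k\circ\Psi_k-f\to0$ in $BV$, this difference is $\frac c2$-Lipschitz on a set $Z_k$ with $|\Omega\setminus Z_k|\to0$. Hence $u_k$ is injective on $K_k=\Psi_k(K\cap Z_k)$. The sets $K_k$ lie in shrinking neighbourhoods of the compact set $K$ and $|K_k|\to|K|$, so $|K\setminus K_k|\to0$. Also $|K\cap\{\det\nabla u_k\le0\}|\to0$. A diagonal argument in $\eps$ proves the claim.

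Since $\det\nabla f=0$ almost everywhere outside $\Omega_+$, it follows that
\begin{equation}\label{InMeasure}
\chi_{\Omega\setminus G_k}\det\nabla u_k\to0\quad\text{in measure.}
\end{equation}

\step{2}{Truncation}
By Lemma~\ref{Truncate}, fix $M$ so that $u_k'=\pi_M\circ u_k$ satisfies $d(u_k,u_k')+\|\nabla u_k-\nabla u_k'\|_{L^p}<\eta/2$ for large $k$. Put $G_k'=G_k\cap\{u_k\in\inter Q_M\}$. The Jacobian of $u_k'$ vanishes almost everywhere on $\{u_k\notin\inter Q_M\}$. Hence \eqref{InMeasure} also holds for $u_k'$ and $G_k'$.

If $p\ge n$, the functions $\det\nabla u_k'$ are equi-integrable. Then $\dfc(u_k')\to0$, and we take $u=u_k'$.

\step{3}{The case $p<n$}
Let $S_k$ be the union of the simplices on which $|\nabla u_k'|>\Lambda$, intersected with $\Omega$. Since $|\nabla u_k'|\le|\nabla u_k|$, we have $\sup_k\int_{S_k}|\nabla u_k'|^p\to0$ as $\Lambda\to\infty$. So for a fixed large $\Lambda$, Lemma~\ref{Cavity} applied to $u_k'$ and $S_k$ gives a map $u$ with
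$$d(u_k',u)+\|\nabla u_k'-\nabla u\|_{L^p}<\eta/2,\qquad\int_{S_k}|\det\nabla u|<\delta/2 .$$
Testing the defect with $G_k'\setminus S_k$, we get
$$\dfc(u)\le\frac\delta2+\int_{\Omega\setminus(G_k'\cup S_k)}|\det\nabla u_k'| .$$
The last integrand is at most $\Lambda^n$, so the integral tends to $0$ by \eqref{InMeasure}.
\end{proof}

\subsection{Removing the defect}

\begin{lemma}\label{Collapse}
Let $M\ge1$ and $0<\eps<1$. There is $\delta>0$ with the following property. For every compact $E\subset Q_M$ with $|E|<\delta$ there are a map $\Phi:\R^n\to\R^n$, piecewise affine on $Q_M$, and a finite union of hyperplanes $H$ such that
\begin{enumerate}
\item $\Phi$ is $(1+\eps)$-Lipschitz, and $|\Phi-\id|\le\eps$ on $Q_M$,
\item $\Phi(E)\subset H$,
\item on $\Phi^{-1}(\R^n\setminus H)$ the map $\Phi$ is injective and $\nabla\Phi=(1+\eps)I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\lambda=1+\eps/2$, $\mu=1+\eps$ and $R=\sqrt nM+1$. Let $B_r$ denote the open ball of radius $r$ about the origin.

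\step{1}{Contact points avoid $E$}
Choose $\chi\in C_c^\infty(B_{R+1})$ with $0\le\chi\le1$ and $|\operatorname{supp}\chi|<\delta$, equal to $1$ on an open set $U\supset E$. For a symmetric matrix $S$ with eigenvalues $e_i$, consider Pucci's operator
$$\mathcal M(S)=\sum_{e_i>0}e_i+\frac\eps{2n}\sum_{e_i<0}e_i .$$
It is a supremum of uniformly elliptic linear operators with constant coefficients. By the Evans--Krylov existence theorem for Bellman equations \cite[Theorem 17.18]{GT}, there is $g\in C^2(B_{R+1})\cap C(\overline B_{R+1})$ with
$$\mathcal M(D^2g)=-\chi\ \text{ in }B_{R+1},\qquad g=0\ \text{ on }\partial B_{R+1}.$$
The Alexandrov--Bakelman--Pucci estimate \cite[Theorem 9.1]{GT} gives
$$\|g\|_\infty\le C(n,\eps,R)\|\chi\|_{L^n}\le C(n,\eps,R)\,\delta^{1/n}.$$
We fix $\delta$ so that $2\|g\|_\infty^{1/2}\le\eps/8$.

For $y\in\overline B_R$, let $x_y$ minimize $\frac12|x-y|^2+g(x)$ over $\overline B_{R+1}$. Comparison with $x=y$ gives $|x_y-y|\le\eps/8$, so the minimum is interior. Thus $y=x_y+\nabla g(x_y)$, and all eigenvalues of $D^2g(x_y)$ are at least $-1$. If $e$ is the largest of them, then
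$$\max\{e,0\}-\frac\eps2\le\mathcal M(D^2g(x_y))=-\chi(x_y).$$
Therefore
\begin{equation}\label{Contact}
x_y\notin U\qquad\text{and}\qquad I+D^2g(x_y)\le\lambda I .
\end{equation}

\step{2}{Uniform convexity of the conjugate}
Let
$$w(y)=\max\Big\{x\cdot y-\tfrac12|x|^2-g(x):x\in\overline B_{R+1}\Big\}.$$
For $y\in\overline B_R$ the maximum is attained at $x_y$. Test $w(y+h)$ with $x=x_y+h/\lambda$ and use Taylor's formula and \eqref{Contact}. This gives
$$w(y+h)\ge w(y)+x_y\cdot h+\frac{|h|^2}{2\lambda}-o(|h|^2)\qquad\text{as }h\to0 .$$
So the continuous function $w-|\cdot|^2/(2\lambda)$ has nonnegative lower second symmetric derivative at each point of $\overline B_R$ and in each direction. Hence it is convex on $\overline B_R$, and $x_y-y/\lambda$ is a subgradient at $y$.

Put $\psi=w-|\cdot|^2/(2\mu)$, $a_y=x_y-y/\mu$ and $\ell_y(z)=\psi(y)+a_y\cdot(z-y)$. With $\kappa=\frac1{2\lambda}-\frac1{2\mu}>0$ we obtain
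\begin{equation}\label{Strong}
\psi(z)\ge\ell_y(z)+\kappa|z-y|^2\qquad\text{for all }y,z\in\overline B_R .
\end{equation}

\step{3}{Discretization}
Let $Y$ be a finite $\rho$-dense subset of $\overline B_R$, and let $P=\max_{y\in Y}\ell_y$ on $\R^n$. The functions $\psi$ and $\ell_y$ have a common Lipschitz constant $L$ on $\overline B_R$, so $P\ge\psi-2L\rho$ there. By \eqref{Strong} we have $P(y)=\ell_y(y)$ for $y\in Y$, and
\begin{equation}\label{Cells}
|z-y|^2\le2L\rho/\kappa\quad\text{whenever }z\in\overline B_R,\ y\in Y\text{ and }P(z)=\ell_y(z).
\end{equation}

Let $\Phi(x)$ be the unique minimizer of $z\mapsto|z|^2/(2\mu)+P(z)-x\cdot z$. Equivalently,
$$z=\Phi(x)\quad\Longleftrightarrow\quad x\in z/\mu+\partial P(z).$$
Since $\partial P$ is monotone, $\Phi$ is $\mu$-Lipschitz. Its graph is a finite union of convex polyhedral sets, because the graph of $\partial P$ is. Hence $\Phi$ is piecewise affine.

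For $y\in Y$ we have $a_y\in\partial P(y)$, and so $\Phi(x_y)=y$. Given $x\in Q_M$, take $y\in Y$ with $|x-y|\le\rho$. Then
$$|\Phi(x)-x|\le\mu|x-x_y|+|y-x|\le3\rho+\eps/4 .$$
For small $\rho$ this proves (1), and it shows that $\Phi(Q_M)\subset\overline B_R$.

Let $H$ be the union of the hyperplanes $\{\ell_y=\ell_{y'}\}$ over $y,y'\in Y$ with $a_y\ne a_{y'}$. If $z=\Phi(x)\notin H$, then $P$ coincides near $z$ with some $\ell_y$, $y\in Y$, and $x=z/\mu+a_y$. This proves (3). If in addition $x\in Q_M$, then \eqref{Cells} gives
$$|x-x_y|=|z-y|/\mu\le(2L\rho/\kappa)^{1/2}.$$
Since $x_y\notin U$, this forces $x\notin E$ once $(2L\rho/\kappa)^{1/2}<\operatorname{dist}(E,\R^n\setminus U)$. This proves (2).
\end{proof}

\begin{definition}
A piecewise affine map $v$ on a polyhedron is \emph{admissible} if $\det\nabla v_\sigma\ge0$ for every simplex $\sigma$, and the sets $v_\sigma(\inter\sigma)$, for nondegenerate $\sigma$, are pairwise disjoint.
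\end{definition}

\begin{prop}\label{Repair}
Let $M,\eps,\delta$ be as in Lemma~\ref{Collapse}, and let $u:\Omega\to Q_M$ be piecewise affine with $\dfc(u)<\delta$. There is an admissible map $v$ on a polyhedral neighbourhood of $\overline\Omega$ such that, on $\Omega$,
$$|\nabla v|\le(1+\eps)|\nabla u|\ \text{ a.e.},\qquad d(u,v)\le\eps\big(|\Omega|+2\Hn(J_u)\big).$$
\end{prop}
\begin{proof}
Choose $G$ as in the definition of the defect, and then a polyhedral neighbourhood $X$ of $\overline\Omega$, so that $\int_{X\setminus G}|\det\nabla u|<\delta$. After composing with $\pi_M$ we may assume that $u(X)\subset Q_M$.

Let $E$ be the union of the sets $u_\sigma(\sigma)$ with $\det\nabla u_\sigma<0$, and of the sets $u_\sigma(\sigma)\cap u_{\sigma'}(\sigma')$ with $\sigma\ne\sigma'$ both nondegenerate. It is compact. Almost every point of $E$ has a preimage in $X\setminus G$, so $|E|<\delta$ by the area formula. Let $\Phi$ and $H$ be given by Lemma~\ref{Collapse}, and put $v=\Phi\circ u$. The two estimates follow from part (1) of that lemma.

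Refine the triangulation so that $v$ is affine on each simplex. If $\sigma$ is nondegenerate for $v$, then $v(x)\notin H$ for almost every $x\in\sigma$. For such $x$ we have $u(x)\notin E$ and $\nabla v(x)=(1+\eps)\nabla u(x)$, and hence $\det\nabla v(x)>0$.

Suppose that the images of the interiors of two distinct nondegenerate simplices meet. These images are open, so they have a common point outside $H$. By parts (2) and (3) of the lemma we get two distinct points $x,x'$, interior to simplices that are nondegenerate for $u$, with $u(x)=u(x')\notin E$. This contradicts the definition of $E$.
\end{proof}

\subsection{From admissible maps to embeddings}

\begin{thm}\label{Stitch}
Let $n\ge3$ and $1\le p<\infty$, and let $v$ be an admissible map on a polyhedron $X$. For every $\eta>0$ there is a cracked embedding $(h,\Sigma)$ of $\inter X$ such that
$$\|h-v\|_{L^1}+\|\nabla h-\nabla v\|_{L^p}+|D^s(h-v)|(\inter X)+\Hn(\Sigma\setminus J_v)<\eta .$$
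\end{thm}
\begin{proof}
Constants $C$ depend only on $n$, $p$, $v$ and $X$. The parameters $\theta$, $r$, $\beta$ and $\rho$ are small and are chosen in this order.

\step{1}{Pulling the simplices apart}
Take hyperplanes $H_1,\dots,H_N$ whose union contains the images of all degenerate simplices, each image lying in one of them. They partition $\R^n$ into \emph{cells}, a cell being determined by choosing for each $i$ either $H_i$ or one of its open sides. Refine the triangulation, once and for all, so that each $v_\sigma(\inter\sigma)$ lies in a single cell $F_\sigma$. The map remains admissible, and $\sigma$ is degenerate exactly when $F_\sigma$ lies in some $H_i$.

We claim that for every $\tau>0$ there are affine maps $A_\sigma$ with positive Jacobian such that
\begin{equation}\label{Apart}
\begin{gathered}
|A_\sigma-v_\sigma|+|\nabla A_\sigma-\nabla v_\sigma|\le\tau\ \text{ on }\sigma,\\
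A_\sigma(\sigma)\cap A_{\sigma'}(\sigma')=\emptyset\ \text{ for }\sigma\ne\sigma'.
\end{gathered}
\end{equation}
First precompose $v_\sigma$ with a homothety about the barycentre of $\sigma$, of ratio slightly less than $1$. The image of $\sigma$ becomes a compact subset of $v_\sigma(\inter\sigma)$. By admissibility, two of these compact sets can meet only if both simplices are degenerate and have the same cell $F$. For each such cell choose $H_i\supset F$, and translate the corresponding sets by distinct small multiples of the normal to $H_i$. Now all the images are disjoint. They are compact, so they stay disjoint under a last small perturbation that makes every Jacobian positive.

\step{2}{The columns}
Call a common facet of two simplices $\sigma,\sigma'$ \emph{glued} if $v_\sigma=v_{\sigma'}$ on it. Up to an $\Hn$-null set, $J_v$ is the union of the remaining interior facets.

Fix $\theta\in(0,1)$ and put $\tau=\theta r$. For every sufficiently small $r$ we can choose disjoint closed $(n-1)$-cubes $D$ of side $2r$, lying in a fixed compact part of the relative interiors of the glued facets, that cover these facets up to area $\theta$. For each $D$ take positively oriented orthonormal coordinates $(z,t)$ in which $D=[-r,r]^{n-1}\times\{0\}$. The \emph{column} over $D$ is $[-r,r]^{n-1}\times[-\tau,\tau]$.

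For small $r$ the columns are pairwise disjoint, and the parts $\{t<0\}$ and $\{t>0\}$ of a column lie in the interiors of the two adjacent simplices. Take maps $A_\sigma$ satisfying \eqref{Apart}. For a given column, let $A^-$ and $A^+$ be the maps of these two simplices.

There are at most $Cr^{1-n}$ columns. Their total volume is at most $C\tau$, and their total lateral area is at most $C\theta$. Let $\Sigma_0$ be the union of the lateral faces of the columns and of the closure of the uncovered part of all interior facets. Then
\begin{equation}\label{SigmaZero}
\Hn(\Sigma_0\setminus J_v)\le C\theta .
\end{equation}
We split each column into a \emph{tube} $\{|t|\le\tau/2\}$ and two \emph{funnels} $\{\tau/2\le\pm t\le\tau\}$.

\step{3}{Definition on the funnels}
There is an orientation-preserving piecewise affine homeomorphism $\kappa_0$ of the box $[-1,1]^{n-1}\times[\frac12,1]$ onto the frustum $\{(z,s):|z|_\infty\le s,\ \frac12\le s\le1\}$ with
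$$\kappa_0(z,1)=(z,1),\qquad\kappa_0(z,\tfrac12)=(\tfrac z2,\tfrac12).$$
Indeed, send the barycentre $(z,s)$ of each face of the box to $(sz,s)$, and extend affinely over the barycentric subdivision. For $\rho=2^{-m}$ define
$$\kappa_\rho(z,s)=\begin{cases}2^{-j}\kappa_0(z,2^js)&\text{if }2^{-j-1}\le s\le2^{-j},\ 0\le j<m,\\(\rho z,s)&\text{if }0\le s\le\rho .\end{cases}$$
This is a piecewise affine embedding of $[-1,1]^{n-1}\times[0,1]$ into itself, with positive Jacobian and with Lipschitz constant independent of $\rho$.

Conjugating by $(z,t)\mapsto(z/r,s)$, where $s=(2|t|-\tau)/\tau$, we obtain an embedding $\kappa^\pm_\rho$ of each funnel into itself. Its Lipschitz constant is at most $C/\theta$. It is the identity for $|t|=\tau$ and equals $(\rho z,t)$ for $|t|=\tau/2$. On the funnels we put $h_\rho=A^\pm\circ\kappa_\rho^\pm$.

\step{4}{Definition on the tubes}
As the facet is glued, \eqref{Apart} gives $|A^+(0,t)-A^-(0,t)|\le C\tau$ for $|t|\le\tau$. Interpolating with a cut-off function, we get a smooth curve $\gamma_D:[-\tau,\tau]\to\R^n$ with $|\gamma_D'|\le C$ and $\gamma_D(t)=A^\pm(0,t)$ for $\pm t\ge\tau/8$. These straight ends are embedded and pairwise disjoint, by \eqref{Apart}. Since $n\ge3$, a generic $C^1$-small perturbation supported in $\{|t|\le\tau/6\}$ turns the curves $\gamma_D$ into pairwise disjoint smooth embeddings.

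For $e\ne0$, the set of $n\times(n-1)$ matrices $B$ with $\det(B,e)>0$ is connected. Hence there is a smooth path $B_D(t)$ with $\det(B_D(t),\gamma_D'(t))>0$ and $B_D(t)=\nabla_zA^\pm$ for $\pm t\ge\tau/4$. On the tube consider the map
$$(z,t)\mapsto\gamma_D(t)+\rho B_D(t)z .$$
For small $\rho$ these maps are smooth embeddings with positive Jacobian, pairwise disjoint images and gradient at most $C$. They equal $A^\pm(\rho z,t)$ for $\pm t\ge\tau/4$.

We define $h_\rho$ on the tube as the piecewise affine interpolant of this map on a fine standard triangulation. The interpolants converge in $W^{1,\infty}$ to a bi-Lipschitz map of a convex set. So for a fine enough mesh the listed properties persist, with $h_\rho=A^\pm(\rho z,t)$ for $\pm t\ge\tau/3$. Moreover $h_\rho(z,t)\to\gamma_D(t)$ uniformly as $\rho\to0$.

Outside the columns we put $h_\rho=A_\sigma$ on $\sigma$. Then $h_\rho$ is piecewise affine, has positive Jacobian, and is continuous on $O=\inter X\setminus\Sigma_0$.

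\step{5}{Drilling}
Let $Z$ be the union of the parts $\{|t|\le\tau/3\}$ of the columns. On $(O\cap\sigma)\setminus Z$, the map $h_\rho$ is $A_\sigma$ composed with an injective map into $\sigma$. So $h_\rho$ is injective on $O\setminus Z$, by \eqref{Apart}. It is also injective on the union of the tubes. Therefore two points of $O$ can have the same image only if one lies in $Z$ and the other lies outside all the tubes.

As $\rho\to0$, the set $h_\rho(Z)$ lies in arbitrarily small neighbourhoods of
$$\Gamma=\bigcup_D\gamma_D([-\tau/3,\tau/3]).$$
This compact set has finite length and contains none of the points $\gamma_D(\pm\tau/2)$. For $\rho\le s_0$, the part $\{s\le s_0\}$ of a funnel is mapped to within $Cs_0$ of the corresponding point $\gamma_D(\pm\tau/2)$. Fix a dyadic $s_0$ so small that these images stay a fixed positive distance from $\Gamma$.

On the complement of the tubes and of these parts of the funnels, $h_\rho$ does not depend on $\rho\le s_0$. There it is given by finitely many invertible affine maps $h_\Delta$ on closed simplices $\Delta$. The compact set
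$$T=\bigcup_\Delta\{x\in\Delta:h_\Delta(x)\in\Gamma\}$$
has finite $\mathcal H^1$ measure. Since $n\ge3$, we have $\Hn(T)=0$. Cover $T$ by finitely many open cubes with sides $l_i<1$ and $\sum_il_i^{n-1}<\beta$, and let $K$ be their union. The compact sets $h_\Delta(\Delta\setminus K)$ do not meet $\Gamma$. Hence we can fix $\rho$ so small that $h_\rho$ is injective on $O\setminus K$.

Since $|h_\rho|\le C$, there is a vector $b$ with $|b|\le C$ such that $X+b$ misses the range of $h_\rho$. Put $h=h_\rho$ outside $K$ and $h(x)=x+b$ on $K$. Let $\Sigma$ consist of $\Sigma_0$ and the boundaries of the covering cubes, intersected with $\inter X$. Then $(h,\Sigma)$ is a cracked embedding.

\step{6}{Estimates}
By \eqref{SigmaZero} we have $\Hn(\Sigma\setminus J_v)\le C(\theta+\beta)$. Outside the columns and $K$ we use \eqref{Apart}. The columns have volume at most $C\tau$, and $|\nabla h|\le C/\theta$ on them. Also $|K|\le\beta$, and $|h|\le C$ everywhere. Thus
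$$\|h-v\|_{L^1}\le C(\tau+\beta),\qquad\int_X|\nabla h-\nabla v|^p\le C(\theta^{1-p}r+\beta).$$
The columns do not touch the facets that make up $J_v$, so on $J_v\setminus\overline K$ the jump of $h-v$ is at most $2\tau$. All its other jumps are bounded and lie in $(\Sigma\setminus J_v)\cup(J_v\cap\overline K)$. Since $J_v$ is contained in finitely many hyperplanes, $\Hn(J_v\cap\overline K)\le C\beta$. Therefore
$$|D^s(h-v)|(\inter X)\le C(\tau+\theta+\beta).$$
We conclude by choosing $\theta$, then $r$, and then $\beta$ small enough.
\end{proof}

It remains to put the three stages together.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{Necessary}, (2) implies (1), and (3) implies (1) when $p\ge n$. Clearly (2) implies (3). Assume (1), and let $u_k$ be given by Theorem~\ref{CFI}.

\step{1}{Choice of the sequence}
For $j\ge2$, let $M_j$ be given by Proposition~\ref{Small} with $\eta=1/j$. Let $\delta_j$ be given by Lemma~\ref{Collapse} with $M=M_j$ and $\eps=1/j$. Proposition~\ref{Small} provides $k_j\ge j$ and piecewise affine maps $\tilde u_j:\Omega\to Q_{M_j}$ with
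$$\dfc(\tilde u_j)<\delta_j,\qquad d(u_{k_j},\tilde u_j)\to0,\qquad\nabla\tilde u_j\to\nabla f\text{ in }L^p .$$
In particular $\Hn(J_{\tilde u_j})$ is bounded. Proposition~\ref{Repair} gives admissible maps $v_j$ with
\begin{equation}\label{Vj}
d(\tilde u_j,v_j)\to0,\qquad|\nabla v_j|\le(1+1/j)|\nabla\tilde u_j| .
\end{equation}
Apply Theorem~\ref{Stitch} to $v_j$ and restrict to $\Omega$. We obtain cracked embeddings $(f_j,\Sigma_j)$ such that
\begin{equation}\label{Fj}
\|\nabla f_j-\nabla v_j\|_{L^p}\to0,\qquad d(u_{k_j},f_j)+\Hn(\Sigma_j\setminus J_{u_{k_j}})\to0 .
\end{equation}

\step{2}{Convergence of the gradients}
Write $F=\nabla f$, $U_j=\nabla\tilde u_j$ and $V_j=\nabla v_j$. We have
$$V_j-U_j=D(v_j-\tilde u_j)-D^s(v_j-\tilde u_j),$$
which tends to $0$ in distributions by \eqref{Vj}. Also by \eqref{Vj}, the functions $|V_j|^p$ are equi-integrable. Hence $V_j\rightharpoonup F$ in $L^1$.

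Let $e=F/|F|$, with $e=0$ where $F=0$. The functions $(1+1/j)|U_j|-V_j:e$ are nonnegative, and their integrals tend to $0$. So $V_j:e\to|F|$ in $L^1$. It follows that
$$|V_j-F|^2\le(1+1/j)^2|U_j|^2-2|F|\,(V_j:e)+|F|^2\to0\quad\text{in measure.}$$
By equi-integrability $V_j\to F$ in $L^p$, and therefore $\nabla f_j\to\nabla f$ in $L^p$.

\step{3}{Convergence of the cracks}
By \eqref{Fj} and Theorem~\ref{CFI} we have $f_j\to f$ in $L^1$, $|D^sf_j|(\Omega)\to|D^sf|(\Omega)$ and $\limsup_j\Hn(\Sigma_j)\le\Hn(J_f)$. Since $J_{f_j}\subset\Sigma_j$, Theorem~\ref{Ambrosio}(1) gives $\liminf_j\Hn(\Sigma_j)\ge\Hn(J_f)$. This proves \eqref{Cracks}, and hence (2).
\end{proof}

Corollary~\ref{BE} is the case $J_f=\emptyset$ of Theorem~\ref{main}, in view of Lemma~\ref{Injective}.

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $u_k$ be given by Theorem~\ref{CFI}. By Lemma~\ref{Truncate}, choose $M_j$ and $k_j\to\infty$ so that $d(u_{k_j},\pi_{M_j}\circ u_{k_j})\to0$. Let $\delta_j$ be given by Lemma~\ref{Collapse} with $M=M_j$ and $\eps=1/j$.

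Apply Lemma~\ref{Cavity} to $\pi_{M_j}\circ u_{k_j}$ with $S=\Omega$ and $\delta=\min\{\delta_j,1/j\}$. The resulting maps $\tilde u_j$ have gradients bounded in $L^p$, they satisfy $d(u_{k_j},\tilde u_j)\to0$, and
$$\dfc(\tilde u_j)\le\int_\Omega|\det\nabla\tilde u_j|<\delta_j .$$
Proposition~\ref{Repair} and Theorem~\ref{Stitch} now give cracked embeddings for which \eqref{Vj} and \eqref{Fj} hold. Their gradients are bounded in $L^p$, and hence equi-integrable because $p>1$. Step 3 of the previous proof applies without change and yields \eqref{Cracks}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, D. Preiss, Structure of null sets in the plane and applications, in \textit{European Congress of Mathematics}, Eur. Math. Soc., 2005, 3--22.

\bibitem{ADF} S. Almi, E. Davoli, M. Friedrich, Non-interpenetration conditions in the passage from nonlinear to linearized Griffith fracture, arXiv:2204.10622.

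\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \textit{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{B} J. M. Ball, Progress and puzzles in nonlinear elasticity, in \textit{Poly-, quasi- and rank-one convexity in applied mechanics}, Springer, 2010, 1--15.

\bibitem{BM} J. M. Ball, F. Murat, $W^{1,p}$-quasiconvexity and variational problems for multiple integrals, \textit{J. Funct. Anal.} \textbf{58} (1984), 225--253.

\bibitem{CHT} D. Campbell, S. Hencl, V. Tengvall, Approximation of $W^{1,p}$ Sobolev homeomorphism by diffeomorphisms and the signs of the Jacobian, \textit{Adv. Math.} \textbf{331} (2018), 748--829.

\bibitem{CKR} D. Campbell, A. Kauranen, E. Radici, Classification of area-strict limits of planar $BV$ homeomorphisms, arXiv preprint, 2022.

\bibitem{CN} P. G. Ciarlet, J. Ne\v cas, Injectivity and self-contact in nonlinear elasticity, \textit{Arch. Ration. Mech. Anal.} \textbf{97} (1987), 171--188.

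\bibitem{CFI} S. Conti, M. Focardi, F. Iurlano, Approximation of $SBV$ functions with possibly infinite jump set, arXiv:2309.16557.

\bibitem{CT} G. Cortesani, R. Toader, A density result in $SBV$ with respect to non-isotropic energies, \textit{Nonlinear Anal.} \textbf{38} (1999), 585--604.

\bibitem{DL} G. Dal Maso, G. Lazzaroni, Quasistatic crack growth in finite elasticity with non-interpenetration, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{27} (2010), 257--290.

\bibitem{DFP} G. De Philippis, N. Fusco, A. Pratelli, On the approximation of $SBV$ functions, \textit{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} \textbf{28} (2017), 369--413.

\bibitem{DP} G. De Philippis, A. Pratelli, The closure of planar diffeomorphisms in Sobolev spaces, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{37} (2020), 181--224.

\bibitem{EG} L. C. Evans, R. F. Gariepy, \textit{Measure theory and fine properties of functions}, CRC Press, 1992.

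\bibitem{G} A. G\'asp\'ar, Solution of Laczkovich's Lipschitz mapping problem, arXiv:2610.38834.

\bibitem{GP} A. Giacomini, M. Ponsiglione, Non-interpenetration of matter for $SBV$ deformations of hyperelastic brittle materials, \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{138} (2008), 1019--1041.

\bibitem{GMS} M. Giaquinta, G. Modica, J. Sou\v cek, \textit{Cartesian currents in the calculus of variations I, II}, Springer, 1998.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{H} S. Hencl, Ball--Evans approximation problem: recent progress and open problems, arXiv:2502.01336.

\bibitem{HP} S. Hencl, A. Pratelli, Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms, \textit{J. Eur. Math. Soc.} \textbf{20} (2018), 597--656.

\bibitem{HV} S. Hencl, B. Vejnar, Sobolev homeomorphism that cannot be approximated by diffeomorphisms in $W^{1,1}$, \textit{Arch. Ration. Mech. Anal.} \textbf{219} (2016), 183--202.

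\bibitem{IKO} T. Iwaniec, L. V. Kovalev, J. Onninen, Diffeomorphic approximation of Sobolev homeomorphisms, \textit{Arch. Ration. Mech. Anal.} \textbf{201} (2011), 1047--1067.

\bibitem{IO} T. Iwaniec, J. Onninen, Limits of Sobolev homeomorphisms, \textit{J. Eur. Math. Soc.} \textbf{19} (2017), 473--505.

\bibitem{KRW} K. Koumatos, F. Rindler, E. Wiedemann, Orientation-preserving Young measures, \textit{Q. J. Math.} \textbf{67} (2016), 439--466.

\bibitem{MS} S. M\"uller, S. J. Spector, An existence theory for nonlinear elasticity that allows for cavitation, \textit{Arch. Ration. Mech. Anal.} \textbf{131} (1995), 1--66.

\bibitem{O1} OpenAI, Strong diffeomorphic approximation in three dimensions for $1\le p\le2$, preprint, 2026, github.com/openai/math.

\bibitem{O2} OpenAI, Strong diffeomorphic approximation in three dimensions for $p>2$, preprint, 2026, github.com/openai/math.

\end{thebibliography}

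\end{document}
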